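\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\holim}{holim}
\newcommand{\RGamma}{\mathrm{R}\Gamma}
\newcommand{\LLambda}{\mathrm{L}\Lambda}
\newcommand{\Lotimes}{\otimes_R^{\mathrm L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
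\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathrm{fg}}

\begin{document}

\title[The local duality principle in arbitrary dimension]{The local duality principle over commutative Noetherian rings of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative Noetherian ring, and let $\gamma_W$ be the colocalization functor with support in a subset $W$ of $\Spec R$.
Nakamura and Yoshino proved a local duality principle for $\gamma_W$ when $W$ has finite dimension.
We characterize the subsets $W$ for which the principle holds, and show that it holds for all $W$ exactly when $\dim R$ is finite.
For complexes with finitely generated cohomology, it needs no condition on $W$ or $R$.
We also prove a vanishing theorem of Grothendieck type for $\gamma_W$ over every $R$, with the best possible upper bound.
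\end{abstract}
\maketitle

\section{Introduction}

In this paper $R$ is a nonzero commutative Noetherian ring, whose Krull dimension may be infinite, and $\cD$ is the unbounded derived category of $R$-modules.
For $W\subseteq\Spec R$, the complexes with small support in $W$ form a localizing subcategory $\cL_W$, and every localizing subcategory has this form by Neeman \cite{N}.
Nakamura and Yoshino \cite{NY} studied the right adjoint $\gamma_W$ to the inclusion $\cL_W\hookrightarrow\cD$.
It extends the local cohomology functor $\RGamma_W$ from specialization-closed subsets to all subsets.

Their main theorem concerns the isomorphism
\begin{equation}\label{LD}
\gamma_W\RHom_R(X,Y)\cong\RHom_R(X,\gamma_WY)
\end{equation}
in the following two situations:
\begin{enumerate}
\item[(I)] $X\in\cD^-_{\fg}$ and $Y\in\cD^+$;
\item[(II)] $X\in\cD_{\fg}$ and $Y$ is a bounded complex of injective modules.
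\end{enumerate}
Let us say that $W$ \emph{satisfies the Local Duality Principle} if \eqref{LD} holds in both situations.
By \cite[Theorem 4.1]{NY}, this is so if the supremum $\dim W$ of the lengths of chains in $W$ is finite.
It is also so if $W$ is generalization-closed, in which case \eqref{LD} holds for all $X$ and $Y$; see also \cite[Theorem 5.14]{AJS}.
Earlier, Foxby \cite[Proposition 6.1]{F} had treated (I) for specialization-closed $W$.
Our main theorem replaces these sufficient conditions by a necessary and sufficient one.

\begin{theorem}[Theorem \ref{criterion}]\label{intro criterion}
A subset $W$ of $\Spec R$ satisfies the Local Duality Principle if and only if, for each prime ideal $\fq\notin W$, there are $s\in R\setminus\fq$ and $n\geq0$ such that
$$s\cdot H^{-n}(\gamma_WY)=0$$
for all complexes $Y$ of $R/\fq$-modules concentrated in nonnegative degrees.
\end{theorem}

The next corollary can be checked on the ordered set $\Spec R$.
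It contains the three cases above, as far as (I) and (II) are concerned.

\begin{corollary}[Corollary \ref{order}]
Suppose that, for each $\fq\notin W$, the set
$$W_{\fq}=\{\fp\in W\mid \fq\subseteq\fp\subseteq\fq'\text{ for some prime ideal }\fq'\notin W\}$$
has finite dimension. Then $W$ satisfies the Local Duality Principle.
This applies to any union of a specialization-closed subset, a generalization-closed subset and a subset of finite dimension.
\end{corollary}

One would like to drop the hypothesis on $W$ altogether.
This is impossible over every ring of infinite dimension, but it becomes possible when $Y$ has finitely generated cohomology.

\begin{theorem}[Theorem \ref{rings}]\label{intro rings}
All subsets of $\Spec R$ satisfy the Local Duality Principle if and only if $\dim R<\infty$.
If $\dim R=\infty$, then \eqref{LD} fails for some $W$, some $X\in\cD^-_{\fg}$ and some injective module $Y$.
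\end{theorem}

\begin{theorem}[Theorem \ref{unconditional}]\label{intro unconditional}
Let $W$ be any subset of $\Spec R$ and $X\in\cD^-_{\fg}$.
Then \eqref{LD} holds if $Y\in\cD^+_{\fg}$, and also if $Y$ is a bounded complex of flat modules.
\end{theorem}

The second main result of \cite{NY} is a vanishing theorem of Grothendieck type.
For $X\in\cD_{\fg}$, put $\dim X=\sup_i(\dim H^i(X)+i)$.
Let $\overline W^s$ be the specialization closure of $W$, and let $\depth(\overline W^s,X)$ be the least of the $\fa$-depths of $X$ with $V(\fa)\subseteq\overline W^s$.
If $R$ has a dualizing complex, then $\gamma_WX$ has cohomology only in degrees from $\depth(\overline W^s,X)$ to $\dim X$; see \cite[Theorem 6.5]{NY}.
When $\dim R<\infty$, one can avoid the dualizing complex by the methods of the sequel \cite{NY2}, where the complementary localization functors are computed by finite \v Cech complexes.
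In infinite dimension a new term appears. Set
$$h(R)=\sup\{\hgt\fp\mid \fp\in\Spec R,\ \dim R/\fp=\infty\},$$
with $h(R)=0$ if $\dim R<\infty$.

\begin{theorem}[Theorem \ref{GVT}]\label{intro GVT}
Let $W$ be any subset of $\Spec R$ and $0\neq X\in\cD_{\fg}$. Then $H^i(\gamma_WX)=0$ unless
$$\depth(\overline W^s,X)\leq i\leq\dim X+h(R).$$
The term $h(R)$ can be omitted if $X\in\cD^+_{\fg}$.
There is no ring $R$ for which $h(R)$ can be replaced by a smaller constant valid for all $W$ and $X$.
\end{theorem}

In \S2 we collect the facts needed from \cite{NY} and \cite{NY2}.
In \S3 we compute $\gamma_W$ by two infinite resolutions, which take the place of induction on $\dim W$.
Theorems \ref{intro criterion} and \ref{intro unconditional} are proved in \S4, Theorem \ref{intro rings} in \S5, and Theorem \ref{intro GVT} in \S6.

\section{Colocalization functors}

We fix notation and record some formal properties of $\gamma_W$.
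Complexes are indexed cohomologically.
The superscripts in $\cD^+$, $\cD^-$, $\cD^{\geq a}$ and $\cD^{\leq b}$ are bounds on cohomology, and the subscript $\fg$ means that all cohomology modules are finitely generated.
We write $\inf X$ and $\sup X$ for the infimum and supremum of the degrees in which $X$ has nonzero cohomology, and $\sigma_{\leq n}X$, $\sigma_{>n}X$ for the cohomological truncations.
For a prime ideal $\fp$, we write $\kappa(\fp)$ for its residue field and $E_\fp$ for the injective envelope of $R/\fp$.
We put $W^c=\Spec R\setminus W$.

Let $\supp X=\{\fp\mid\kappa(\fp)\Lotimes X\neq0\}$ and $\cL_W=\{X\mid\supp X\subseteq W\}$.
By \cite[Theorem 2.8]{N}, $\cL_W$ is the localizing subcategory generated by the fields $\kappa(\fp)$ with $\fp\in W$.
Hence its right orthogonal is
$$\cL_W^\perp=\{Z\mid\RHom_R(\kappa(\fp),Z)=0\text{ for all }\fp\in W\},$$
which is stable under $\RHom_R(X,-)$ for all $X$.
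Each $Y\in\cD$ lies in a triangle
\begin{equation}\label{triangle}
\gamma_WY\to Y\to\lambda_WY\to\gamma_WY[1],\qquad \gamma_WY\in\cL_W,\quad\lambda_WY\in\cL_W^\perp,
\end{equation}
and these conditions determine the triangle \cite[Lemma 2.1]{NY}.
The functors $\gamma_W$ and $\lambda_W$ are triangulated and $R$-linear.
If $V$ is specialization-closed, then
\begin{equation}\label{special}
\gamma_V\cong\RGamma_V,\qquad \cL_V^\perp=\cL_{V^c},\qquad \lambda_{V^c}\cong\RHom_R(\RGamma_VR,-),
\end{equation}
and $\supp\RGamma_VZ=V\cap\supp Z$; see \cite[\S2, Lemmas 3.9 and 4.3, Remark 5.2]{NY}.

Let $K(\fp)$ be the Koszul complex on a finite set of generators of $\fp$.
Its cohomology is killed by $\fp$, and $K(\fp)_\fp$ generates the same localizing subcategory as $\kappa(\fp)$.
Therefore
$$\fp\notin\supp Z\iff K(\fp)_\fp\otimes_RZ=0\iff\RHom_R(K(\fp),Z)_\fp=0,$$
and $\RHom_R(\kappa(\fp),Z)=0$ if and only if $\RHom_R(K(\fp)_\fp,Z)=0$.
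If $Z$ is a complex of $R/\fp$-modules, then $\fp\notin\supp Z$ just means $Z_\fp=0$.

The cone of $\RHom_R(X,\gamma_WY)\to\RHom_R(X,Y)$ belongs to $\cL_W^\perp$.
So $\gamma_W$ inverts this morphism, and we obtain a natural morphism from the left side of \eqref{LD} to the right side.
It is invertible if and only if $\RHom_R(X,\gamma_WY)\in\cL_W$, and hence if and only if the two sides are isomorphic at all.

\begin{definition}
A pair $(X,Y)$ of complexes is \emph{$W$-dual} if $\RHom_R(X,\gamma_WY)$ belongs to $\cL_W$.
\end{definition}

For such a pair, \eqref{triangle} also gives $\lambda_W\RHom_R(X,Y)\cong\RHom_R(X,\lambda_WY)$.
The second case of the next lemma is the argument of \cite[Theorem 4.1 (1)]{NY}.

\begin{lemma}\label{bounded}
The pair $(X,Y)$ is $W$-dual if $X$ is perfect, or if $X\in\cD^-_{\fg}$ and $\gamma_WY\in\cD^+$.
\end{lemma}

\begin{proof}
The first case is clear. In the second, put $Z=\gamma_WY$. For $\fq\notin W$, we have
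$$\RHom_R(K(\fq),\RHom_R(X,Z))_\fq\cong\RHom_{R_\fq}(X_\fq,\RHom_R(K(\fq),Z)_\fq)=0.\qedhere$$
\end{proof}

\begin{lemma}\label{change}
\textup{(1)} Let $A=R/\fa$, and let $Y$ be a complex of $A$-modules. Then $\gamma_WY$ and $\lambda_WY$ can be computed over $A$, with $W\cap V(\fa)$ in place of $W$.

\textup{(2)} If $V$ is specialization-closed, then $\gamma_{V\cap W}\cong\RGamma_V\gamma_W$.
\end{lemma}

\begin{proof}
(1) Form the triangle \eqref{triangle} over $A$.
Its first term is built from the fields $\kappa(\fp)$ with $\fp\in W\cap V(\fa)$, so it lies in $\cL_W$.
Let $Z$ be its third term and $\fp\in W$.
The support of $A\Lotimes\kappa(\fp)$ over $A$ is contained in $\{\fp\}\cap V(\fa)$.
Hence $\RHom_R(\kappa(\fp),Z)\cong\RHom_A(A\Lotimes\kappa(\fp),Z)=0$.

(2) We have $\RGamma_V\gamma_WY\in\cL_{V\cap W}$.
The cone of $\RGamma_V\gamma_WY\to Y$ is an extension of objects of $\cL_V^\perp$ and $\cL_W^\perp$, so it lies in $\cL_{V\cap W}^\perp$.
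\end{proof}

\begin{lemma}\label{amplitude}
Let $n\geq0$ be an integer.

\textup{(1)} If $\dim W\leq n$, then $\gamma_W(\cD^{\geq0})\subseteq\cD^{\geq-n}$.

\textup{(2)} If $\dim W^c\leq n$, then $\lambda_W(\cD^{\leq0})\subseteq\cD^{\leq n}$.
\end{lemma}

\begin{proof}
(1) is \cite[Corollary 3.15]{NY}.
For (2), write $\lambda^V=\lambda_{V^c}$ and take $V=W^c$.
If $\dim V=0$, then $\lambda^V\cong\prod_{\fp\in V}\LLambda^{V(\fp)}(-\otimes_RR_\fp)$ by \cite[Theorem 3.10]{NY2}, where $\LLambda^{V(\fp)}$ is derived $\fp$-adic completion. This functor preserves $\cD^{\leq0}$.
In general, let $V_0$ consist of the maximal elements of $V$, and let $V_1=V\setminus V_0$.
By \cite[Theorem 3.15]{NY2}, there is a triangle
$$\lambda^VZ\to\lambda^{V_1}Z\oplus\lambda^{V_0}Z\to\lambda^{V_1}\lambda^{V_0}Z\to\lambda^VZ[1],$$
and the claim follows by induction on $n$.
\end{proof}

\section{Auxiliary results on colocalization functors}

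Here we prove two bounds which hold for all $W$.
Both come from resolutions by preenvelopes or precovers in the sense of Enochs; see \cite{EJ}.
The first resolution is an infinite substitute for the \v Cech complex of \cite[\S7]{NY2}.

\begin{lemma}\label{devissage}
Let $\Phi:\cD^+\to\cD$ be a triangulated functor with $\Phi(\cD^{\geq0})\subseteq\cD^{\geq c}$ for some integer $c$.
If $Y\in\cD^+$ and $\Phi(H^j(Y))=0$ for all $j$, then $\Phi(Y)=0$.
\end{lemma}

\begin{proof}
For every $n$, we have $\Phi(\sigma_{\leq n}Y)=0$, so $\Phi(Y)\cong\Phi(\sigma_{>n}Y)\in\cD^{\geq n+c}$.
\end{proof}

\begin{proposition}\label{lower}
Let $W$ be any subset of $\Spec R$, let $Y\in\cD^+_{\fg}$, and let $F$ be a flat module. Then
$\inf\gamma_W(Y\otimes_RF)\geq\inf Y$.
\end{proposition}

\begin{proof}
Put $T_\fp=\Hom_R(E_\fp,E_\fp)$, the completion of $R_\fp$.
Every module $N$ has a canonical map to the flat module $\prod_{\fp\in W^c}T_\fp^{\Hom_R(N,T_\fp)}$, and all maps $N\to T_\fp$ with $\fp\in W^c$ factor through it.
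Applying this to $F$ and then to the successive cokernels, we get a complex of flat modules
$$G=(0\to F\to P^0\to P^1\to\cdots),$$
with $F$ in degree $-1$, such that $\Hom_R(G,T_\fp)$ is exact for all $\fp\in W^c$.
Let $P=(P^0\to P^1\to\cdots)$.

Fix $\fp\in W^c$.
Since $\Hom_R(G,T_\fp)\cong\Hom_R(G\otimes_RE_\fp,E_\fp)$, the complex $G\otimes_RE_\fp$ is exact.
It is left bounded and consists of injective modules, so it is contractible.
Hence $G\otimes_R\kappa(\fp)\cong\Hom_R(R/\fp,G\otimes_RE_\fp)$ is exact.

We may assume that $Y^i=0$ for $i<\inf Y$.
The ordinary tensor products with $G$ and $P$ preserve exactness of left bounded complexes, so they define functors on $\cD^+$.
There is a triangle
$$(Y\otimes_RG)[-1]\to Y\otimes_RF\to Y\otimes_RP\to Y\otimes_RG,$$
whose first term is concentrated in degrees $\geq\inf Y$.
It suffices to show that this is the triangle \eqref{triangle}.

For $\fp\in W^c$, the cohomology modules of $K(\fp)_\fp\otimes_RY$ are $\kappa(\fp)$-vector spaces.
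Lemma \ref{devissage} for $\Phi=-\otimes_RG$ shows that $K(\fp)_\fp\otimes_RY\otimes_RG$ is exact.
Thus $Y\otimes_RG\in\cL_W$.

Next let $\fq\in W$, and let $M$ be a finitely generated module.
Then $M\otimes_RP^i$ is a product of modules
$$M\otimes_RT_\fp\cong\Hom_R(\Hom_R(M,E_\fp),E_\fp),\qquad\fp\in W^c.$$
As $\supp\Hom_R(M,E_\fp)\subseteq\{\fp\}$, adjunction gives $\RHom_R(\kappa(\fq),M\otimes_RP^i)=0$.
Removing the first $n$ terms of $M\otimes_RP$ therefore does not change $\RHom_R(\kappa(\fq),M\otimes_RP)$.
This complex lies in $\cD^{\geq n}$ for all $n$, and so it is zero.
Lemma \ref{devissage} for $\Phi=\RHom_R(\kappa(\fq),-\otimes_RP)$ now yields $Y\otimes_RP\in\cL_W^\perp$.
\end{proof}

A module $N$ is cotorsion if $\Ext^1_R(F,N)=0$ for all flat modules $F$.
Bazzoni, Cort\'es-Izurdiaga and Estrada \cite{BCE} proved that every exact complex of cotorsion modules has cotorsion cycles.
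It follows that
\begin{equation}\label{cotorsion}
\RHom_R(F,Q)\cong\Hom_R(F,Q)
\end{equation}
for any complex $Q$ of cotorsion modules and any bounded complex $F$ of flat modules.
To see this, apply their theorem to the cone of a $K$-injective resolution of $Q$ with injective terms.

\begin{proposition}\label{injective}
Let $W$ be any subset of $\Spec R$, and let $Y$ be a bounded complex of injective modules with $Y^i=0$ for $i>b$.
Then $\gamma_W\Hom_R(M,Y)\in\cD^{\leq b}$ for every finitely generated module $M$.
\end{proposition}

\begin{proof}
We may assume that $Y$ is an injective module and $b=0$.
Every module $N$ receives a canonical map from $\bigoplus_{\fp\in W}E_\fp^{(\Hom_R(E_\fp,N))}$.
Applying this to $Y$ and to the successive kernels, we get a complex of injective modules
$$G=(\cdots\to C^{-1}\to C^0\to Y\to0)$$
such that $\Hom_R(E_\fp,G)$ is exact for all $\fp\in W$.
The latter is a right bounded complex of flat modules.
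Hence $\Hom_R(\kappa(\fp),G)\cong R/\fp\otimes_R\Hom_R(E_\fp,G)$ is exact as well.

Let $C=(\cdots\to C^{-1}\to C^0)$.
The terms of $\Hom_R(M,C)$ lie in $\cL_W$, and this complex is the union of its bounded brutal truncations. So it lies in $\cL_W\cap\cD^{\leq0}$.
It remains to check that $\Hom_R(M,G)\in\cL_W^\perp$, for then $\gamma_W\Hom_R(M,Y)\cong\Hom_R(M,C)$.

Let $\fp\in W$. The terms of $\Hom_R(M,G)$ are cotorsion, so \eqref{cotorsion} gives
$$\RHom_R(K(\fp)_\fp,\Hom_R(M,G))\cong\Hom_R(K(\fp)_\fp\otimes_RM,G).$$
The functor $\Hom_R(-,G)$ preserves exactness of bounded complexes, and the cohomology of $K(\fp)_\fp\otimes_RM$ consists of $\kappa(\fp)$-vector spaces.
Thus the right side is exact.
\end{proof}

\section{Local Duality Principle}

We begin with the cases in which $W$ is unrestricted.

\begin{theorem}\label{unconditional}
Let $W$ be any subset of $\Spec R$ and $X\in\cD^-_{\fg}$.
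If $Y\in\cD^+_{\fg}$, or if $Y$ is a bounded complex of flat modules, then $(X,Y)$ is $W$-dual.
\end{theorem}

\begin{proof}
In both cases $\gamma_WY\in\cD^+$ by Proposition \ref{lower}, so Lemma \ref{bounded} applies.
\end{proof}

\begin{corollary}
Let $D\in\cD^+_{\fg}$ and $X^\dagger=\RHom_R(X,D)$.
If $X^\dagger\in\cD^-_{\fg}$ and $X\cong X^{\dagger\dagger}$, then $\gamma_WX\cong\RHom_R(X^\dagger,\gamma_WD)$ for every $W$.
\end{corollary}

For instance, let $R$ be Gorenstein of any dimension and $D=R$.
Then $\Ext_R^i(M,R)=0$ for $i\gg0$ for each finitely generated $M$, by Goto \cite{G}.
So the corollary applies to all bounded complexes $X\in\cD_{\fg}$.

We now turn to the main theorem.

\begin{theorem}\label{criterion}
The following conditions on a subset $W$ of $\Spec R$ are equivalent:
\begin{enumerate}
\item[(a)] $W$ satisfies the Local Duality Principle;
\item[(b)] $(X,Y)$ is $W$-dual for all $X\in\cD^-_{\fg}$ and $Y\in\cD^+$;
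\item[(c)] $(\bigoplus_{n\geq1}R[n],Y)$ is $W$-dual for all $Y\in\cD^+$;
\item[(d)] for each prime ideal $\fq\notin W$, there are $s\in R\setminus\fq$ and $n\geq0$ such that $sH^{-n}(\gamma_WY)=0$ for all complexes $Y$ of $R/\fq$-modules concentrated in nonnegative degrees.
\end{enumerate}
\end{theorem}

By shifting, the element $s$ in (d) kills $H^i(\gamma_WY)$ whenever $Y$ is a complex of $R/\fq$-modules concentrated in degrees $\geq a$ and $i\leq a-n$.

The proof needs a countability argument, because $X$ has only countably many generators while $R$ may be uncountable.
We use the theorem of Bass \cite{B} that every well-ordered descending chain of ideals in a commutative Noetherian ring is countable.

\begin{lemma}\label{product}
Let $A$ be a Noetherian domain, and let $N_1,N_2,\ldots$ be faithful $A$-modules with $N_n\cong N_n\oplus N_n$.
Then $\prod_nN_n$ has an element with zero annihilator.
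\end{lemma}

\begin{proof}
For $z=(z_n)\in\prod_nN_n$, consider the ideal
$$t(z)=\{a\in A\mid az_n=0\text{ for }n\gg0\}.$$
Given $z^{(1)},z^{(2)},\ldots$, define $z$ by $z_n=(z^{(1)}_n,\ldots,z^{(n)}_n)\in N_n^{\oplus n}\cong N_n$.
Then $t(z)\subseteq\bigcap_kt(z^{(k)})$.
So any countable set of ideals of the form $t(z)$ has a lower bound of the same form.
If there were no least such ideal, transfinite induction would give a strictly descending chain of length $\omega_1$, contrary to Bass's theorem.
Let $t(w)$ be the least one.
For $a\neq0$, choose $z_n$ with $az_n\neq0$ for all $n$. Then $a\notin t(z)$, so $a\notin t(w)$.
Thus $t(w)=0$, and $w$ has zero annihilator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear.

(c)$\Rightarrow$(d): Suppose that (d) fails at $\fq\notin W$.
For each $n\geq1$ and $s\notin\fq$, choose a complex $Y_{n,s}$ of $R/\fq$-modules in nonnegative degrees with $sH^{-n}(\gamma_WY_{n,s})\neq0$.
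Let $Y$ be the direct sum of countably infinitely many copies of $\bigoplus_{n,s}Y_{n,s}$.
By Lemma \ref{change}, $\gamma_WY$ is a complex of $R/\fq$-modules.
Each $N_n=H^{-n}(\gamma_WY)$ is faithful over $R/\fq$, and $N_n\cong N_n\oplus N_n$ since $Y\cong Y\oplus Y$.
Now
$$T=\RHom_R\Bigl(\bigoplus_{n\geq1}R[n],\gamma_WY\Bigr)\cong\prod_{n\geq1}\gamma_WY[-n]$$
is a complex of $R/\fq$-modules with $H^0(T)=\prod_nN_n$.
Lemma \ref{product} gives $T_\fq\neq0$. Hence $\fq\in\supp T$, which contradicts (c).

(d)$\Rightarrow$(b): Let $\fq\notin W$ and $K=K(\fq)$. Since $K$ is perfect,
$$\RHom_R(K,\RHom_R(X,\gamma_WY))\cong\RHom_R(X,\gamma_W\RHom_R(K,Y)).$$
We must show that this vanishes after localization at $\fq$.
The complex $\RHom_R(K,Y)$ is a finite extension of shifts of the complexes $\RHom_R(H^i(K),Y)$.
Each of these is represented by a left bounded complex of $R/\fq$-modules.
As we are free to shift $X$, it is enough to prove
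\begin{equation}\label{goal}
H^0(\RHom_R(X,\gamma_WY))_\fq=0
\end{equation}
for $X\in\cD^-_{\fg}$ and for a complex $Y$ of $R/\fq$-modules in nonnegative degrees.

By Lemma \ref{change}, $\gamma_WY$ is a complex of $R/\fq$-modules, so $(\gamma_WY)_\fq=0$.
Hence $\RHom_R(P,\gamma_WY)_\fq=0$ for every perfect complex $P$.
Take $s$ and $n$ as in (d), and represent $X$ by a right bounded complex of finitely generated free modules.
Its part in degrees $\geq-n$ is a perfect subcomplex.
Dividing by it, we may assume that $X$ is concentrated in degrees $<-n$.

Let $P_k$ be the part of $X$ in degrees $\geq-k$.
Then $\Hom_R(P_k,Y)$ is a complex of $R/\fq$-modules in degrees $>n$, and
$\RHom_R(P_k,\gamma_WY)\cong\gamma_W\Hom_R(P_k,Y)$.
Thus $s$ kills $H^i_k:=H^i(\RHom_R(P_k,\gamma_WY))$ for all $k$ and all $i\leq0$.
Since $X=\bigcup_kP_k$, there is an exact sequence
$$0\to{\varprojlim_k}^{1}H^{-1}_k\to H^0(\RHom_R(X,\gamma_WY))\to\varprojlim_kH^0_k\to0.$$
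So $s^2$ kills the middle term, which proves \eqref{goal}.

(b)$\Rightarrow$(a): Let $X\in\cD_{\fg}$, and let $Y$ be a bounded complex of injective modules with $Y^i=0$ for $i>b$.
Let $I$ be a $K$-injective resolution of $\gamma_WY$ with injective terms.
By (b) and Proposition \ref{injective},
$$\Hom_R(M,I)\cong\gamma_W\Hom_R(M,Y)\in\cD^{\leq b}$$
for all finitely generated $M$.
Thus $I$ is exact in degrees $>b$, and its module of cycles in degree $b$ is injective by Baer's criterion.
After splitting off a contractible summand, we may assume $I^i=0$ for $i>b$.

We finish with the truncation argument of \cite[Theorem 4.1 (2)]{NY}.
Let $\fq\notin W$. By (b), $\RHom_R(\sigma_{\leq n}X,I)\in\cL_W$ for all $n$. Therefore
$$\kappa(\fq)\Lotimes\RHom_R(X,I)\cong\kappa(\fq)\Lotimes\Hom_R(\sigma_{>n}X,I)\in\cD^{\leq b-n}.$$
As $n$ is arbitrary, the left side is zero.
\end{proof}

\begin{corollary}\label{order}
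If $\dim W_\fq<\infty$ for each $\fq\notin W$, where $W_\fq$ is as in \S1, then $W$ satisfies the Local Duality Principle.
This applies to $W=V\cup U\cup W'$ with $V$ specialization-closed, $U$ generalization-closed and $\dim W'<\infty$.
\end{corollary}

\begin{proof}
We verify (d) at $\fq$ with $s=1$. By Lemma \ref{change}, we may replace $R$ by $R/\fq$.
Then $W_0=W\setminus W_\fq=\{\fp\mid V(\fp)\subseteq W\}$ is specialization-closed.
By \cite[Theorem 3.13]{NY}, there is a triangle
$$\gamma_{W_0}Y\to\gamma_WY\to\gamma_{W_\fq}\lambda_{W_0}Y\to\gamma_{W_0}Y[1].$$
Let $Y\in\cD^{\geq0}$ have an injective resolution $I$ in nonnegative degrees.
Then $\gamma_{W_0}Y\cong\Gamma_{W_0}I$ and $\lambda_{W_0}Y\cong I/\Gamma_{W_0}I$ lie in $\cD^{\geq0}$.
Lemma \ref{amplitude} (1) now bounds $\inf\gamma_WY$ from below, independently of $Y$.
For the last assertion, $W_\fq$ meets neither $V$ nor $U$, so $W_\fq\subseteq W'$.
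\end{proof}

\section{Relation with Krull dimension}

This section shows that every ring of infinite dimension carries a counterexample to the Local Duality Principle.
It is built from the negative cohomology of injective modules found in \cite[Examples 5.3 and 5.5]{NY}.
Set
$$U_\infty=\{\fp\in\Spec R\mid\dim R/\fp=\infty\}.$$
This set is generalization-closed.
Since $R$ has finitely many minimal primes, $U_\infty$ is empty if and only if $\dim R<\infty$.

\begin{lemma}\label{sequence}
Let $\fp$ be a maximal element of $U_\infty$.
There are prime ideals $\fp\subsetneq\fq_n\subseteq\fm_n$ for $n\geq1$, with $\fm_n$ maximal, such that:
\begin{enumerate}
\item $d_n:=\dim R/\fq_n=\hgt(\fm_n/\fq_n)$ is finite, and $2\leq d_1<d_2<\cdots$;
\item each $s\in R\setminus\fp$ belongs to $\fm_n$ for only finitely many $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By maximality, $\dim R/\fa<\infty$ for all ideals $\fa\supsetneq\fp$.
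There are arbitrarily long chains of primes starting at $\fp$, and their second members provide the $\fq_n$.
Take $\fm_n$ at the top of a longest chain above $\fq_n$.
If $s\in\fm_n\setminus\fp$, then $d_n\leq\hgt(\fm_n/\fp)-1\leq\dim R/(\fp+(s))$. This proves (2).
\end{proof}

By (2), the set $Z_n=\{\fm_j\mid\fm_j\supseteq\fq_n\}$ is finite for each $n$.

\begin{theorem}\label{rings}
If $\dim R<\infty$, then every subset of $\Spec R$ satisfies the Local Duality Principle.
If $\dim R=\infty$, choose $\fp$, $\fq_n$ and $\fm_n$ as in Lemma \ref{sequence}, and set
$$W=V(\fp)\setminus\{\fp,\fm_1,\fm_2,\ldots\},\qquad X=\bigoplus_{n\geq1}(R/\fq_n)[d_n-1],\qquad Y=\bigoplus_{n\geq1}E_{\fm_n}.$$
Then $X\in\cD^-_{\fg}$, the module $Y$ is injective, and $(X,Y)$ is not $W$-dual.
\end{theorem}

\begin{proof}
The first assertion is \cite[Theorem 4.1]{NY}.
For the second, suppose that $(X,Y)$ is $W$-dual, and put $A_n=R/\fq_n$.
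Passing to direct summands, we see that each $(A_n,Y)$ is $W$-dual. Hence
$$T=\RHom_R(X,\gamma_WY)\cong\prod_n\gamma_W\Hom_R(A_n,Y)[1-d_n].$$
By Lemma \ref{change}, the right side is a complex of $R/\fp$-modules. Since $\fp\notin W$, we get $T_\fp=0$.

The injective envelope $J_n=\Hom_R(A_n,E_{\fm_n})$ of $R/\fm_n$ over $A_n$ is a direct summand of $\Hom_R(A_n,Y)$.
So $H^0(T)$ contains $\prod_nN_n$, where $N_n=H^{1-d_n}(\gamma_WJ_n)$.
We have $W\cap V(\fq_n)=V(\fq_n)\setminus Z_n$.
Lemma \ref{change} and \eqref{special} give $\lambda_WJ_n\cong\RHom_{A_n}(\RGamma_{Z_n}A_n,J_n)$.
As $d_n\geq2$, it follows from \eqref{triangle} that
$$N_n\cong H^{-d_n}(\lambda_WJ_n)\cong\Hom_{A_n}(H^{d_n}_{Z_n}(A_n),J_n).$$
The module $H^{d_n}_{Z_n}(A_n)$ has $H^{d_n}_{\fm_n}(A_n)$ as a direct summand, so $N_n\neq0$ by Grothendieck's nonvanishing theorem.

Choose $0\neq z_n\in N_n$.
Elements outside $\fm_n$ act bijectively on $J_n$, hence on $N_n$.
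By Lemma \ref{sequence} (2), no $s\notin\fp$ kills $(z_n)$. This contradicts $T_\fp=0$.
\end{proof}

The set $W$ above is the intersection of a specialization-closed subset and a generalization-closed subset.
So Corollary \ref{order} has no analogue for intersections.

When $h(R)=0$, the criterion takes a simpler form.

\begin{corollary}\label{hzero}
Assume $h(R)=0$.
Then $W$ satisfies the Local Duality Principle if and only if condition \textup{(d)} of Theorem \ref{criterion} holds with $s=1$ at every minimal prime $\fq\notin W$.
\end{corollary}

\begin{proof}
If $\fq$ is not minimal, then $\dim R/\fq<\infty$, and (d) holds at $\fq$ by Lemmas \ref{change} and \ref{amplitude}.
Suppose that $\fq$ is minimal and that (d) holds at $\fq$ with some $s$.
Put $A=R/\fq$, and choose an integer $c\geq0$ with $\dim A/sA\leq c$.
For a complex $Y$ of $A$-modules in nonnegative degrees, the same lemmas give $\gamma_W\RHom_A(A/sA,Y)\in\cD^{\geq-c}$.
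From the triangle $\RHom_A(A/sA,Y)\to Y\xrightarrow{s}Y$, we see that $s$ is injective on $H^i(\gamma_WY)$ for $i<-c$.
It is also zero for $i\leq-n$. Hence (d) holds with $s=1$ and a larger $n$.
\end{proof}

\begin{example}\label{Nagata}
Let $S$ be Nagata's Noetherian domain of infinite dimension \cite[Appendix, Example 1]{Na}.
Each nonzero element of $S$ lies in finitely many maximal ideals, so $h(S)=0$.
For $R=S[t_1,\ldots,t_r]$, the primes in $U_\infty$ contract to zero in $S$, and $(t_1,\ldots,t_r)$ is one of them. Thus $h(R)=r$.
\end{example}

\begin{remark}
We have not decided whether one can always take $s=1$ in (d).
Nor do we know whether, for a fixed $W$, the validity of \eqref{LD} in situation (II) alone implies (d).
\end{remark}

\section{Vanishing for cohomology modules}

We now locate the cohomology of $\gamma_WX$ for $X\in\cD_{\fg}$. The subset $W$ is arbitrary throughout.

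For an ideal $\fa$ with Koszul complex $K$ and any $X\in\cD$, the $\fa$-depth is $\depth(\fa,X)=\inf\RHom_R(R/\fa,X)$.
By \cite[Theorem 2.1]{FI}, it equals both $\inf\Hom_R(K,X)$ and $\inf\RGamma_{V(\fa)}X$.
With Proposition \ref{lower} at hand, the lower bound follows as in \cite[Proposition 6.3]{NY}.

\begin{proposition}\label{depth}
If $X\in\cD_{\fg}$, then $\inf\gamma_WX\geq\depth(\overline W^s,X)$.
\end{proposition}

\begin{proof}
Let $V(\fa)\subseteq\overline W^s$.
We have $\Hom_R(K,\gamma_WX)\cong\gamma_W\Hom_R(K,X)$ and $\Hom_R(K,X)\in\cD_{\fg}$.
So Proposition \ref{lower} gives $\depth(\fa,\gamma_WX)\geq\depth(\fa,X)$, the inequality being trivial if the right side is $-\infty$.
Finally, the cohomology of $\gamma_WX\cong\RGamma_{\overline W^s}\gamma_WX$ is the direct limit of that of $\RGamma_{V(\fa)}\gamma_WX$ over these ideals $\fa$.
\end{proof}

\begin{proposition}\label{upper}
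If $X\in\cD^+_{\fg}$, then $\sup\gamma_WX\leq\dim X$.
\end{proposition}

\begin{proof}
We may assume $\dim X<\infty$. Then $X$ is bounded, and truncation reduces us to a finitely generated module of dimension $d<\infty$.
We use induction on $d$.
By a prime filtration and Lemma \ref{change}, we may assume that $X=R$ is a domain of dimension $d$.

If $(0)\in W$, then $\dim W^c\leq d-1$. So $\lambda_WR\in\cD^{\leq d-1}$ by Lemma \ref{amplitude}, and $\gamma_WR\in\cD^{\leq d}$.
If $(0)\notin W$, then the modules $H^i(\gamma_WR)$ are torsion.
For $x\neq0$, induction gives $\gamma_W(R/xR)\in\cD^{\leq d-1}$.
Hence $x$ is injective on $H^i(\gamma_WR)$ for $i>d$, and these modules vanish.
\end{proof}

For unbounded $X$, we compare $\gamma_WX$ with a homotopy limit over the truncations of $X$.

\begin{lemma}\label{limit}
Let $X\in\cD_{\fg}$ with $\dim X\leq0$. Put $X_n=\sigma_{>-n}X$, $Z=\holim_n\gamma_WX_n$ and $V=W^c\cap U_\infty$.
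Then $Z\in\cD^{\leq0}$, and there is a triangle
$$\gamma_WX\to Z\to\lambda_{V^c}Z\to\gamma_WX[1].$$
\end{lemma}

\begin{proof}
The fibre of $\gamma_WX_{n+1}\to\gamma_WX_n$ is $\gamma_WH^{-n}(X)[n]$.
By Proposition \ref{upper}, it lies in $\cD^{\leq0}$, as do the terms of the tower.
So the transition maps are surjective on $H^0$, and the Milnor sequence gives $Z\in\cD^{\leq0}$.

The maps $\gamma_WX_n\to X_n$ induce a morphism $Z\to\holim_nX_n\cong X$.
For $\fp\in W$, the functor $\RHom_R(\kappa(\fp),-)$ inverts each of these maps and commutes with products.
Hence it inverts $Z\to X$, and $\gamma_WZ\cong\gamma_WX$.

Let $\fq\notin W\cup U_\infty$, and let $K=K(\fq)$ be built on $r$ generators.
For a finitely generated module $M$, the cohomology of $\Hom_R(K,M)$ consists of finitely generated $R/\fq$-modules in degrees $0,\ldots,r$.
By Proposition \ref{upper}, the $n$th fibre of the tower $\RHom_R(K,\gamma_WX_n)$ therefore lies in $\cD^{\leq r+\dim R/\fq-n}$.
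So in each degree the cohomology of this tower is eventually constant.
Its terms vanish after localization at $\fq$, whence $\RHom_R(K,Z)_\fq=0$.
This shows $\supp Z\subseteq W\cup U_\infty$.

By \eqref{special}, we also have $\lambda_{V^c}Z\in\cL_{V^c}^\perp\subseteq\cL_{U_\infty^c}^\perp=\cL_{U_\infty}$.
Thus the support of $\gamma_{V^c}Z$ is contained in $(W\cup U_\infty)\cap V^c=W$.
Since $\lambda_{V^c}Z\in\cL_{V^c}^\perp\subseteq\cL_W^\perp$, the triangles \eqref{triangle} of $Z$ for $V^c$ and for $W$ agree.
\end{proof}

\begin{proposition}\label{unbounded}
If $0\neq X\in\cD_{\fg}$, then $\sup\gamma_WX\leq\dim X+h(R)$.
\end{proposition}

\begin{proof}
We may assume that $\dim X=0$ and that $h=h(R)$ is finite.
For a prime ideal $\fp$, put $T(\fp)=(\RGamma_{V(\fp)}\gamma_WX)_\fp$.
Let $I$ be a $K$-injective resolution of $\gamma_WX$ with injective terms.
For each maximal ideal $\fm$, the heights of supports give a finite filtration of $I_\fm$.
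Its successive quotients are direct sums of complexes $(\Gamma_{V(\fp)}I)_\fp\cong T(\fp)$.
So it suffices to show $T(\fp)\in\cD^{\leq h}$ for all $\fp$.

If $\fp\notin W$, then $T(\fp)=0$.
Let $\fp\in W$, and put $W'=W\cup V(\fp)^c$. By Lemma \ref{change},
$$\RGamma_{V(\fp)}\gamma_W\cong\gamma_{W\cap V(\fp)}\cong\RGamma_{V(\fp)}\gamma_{W'}.$$

Suppose $\fp\notin U_\infty$. Then $(W')^c\subseteq V(\fp)$ has finite dimension.
By Lemma \ref{amplitude} (2), and since $\RGamma_{V(\fp)}$ has finite cohomological dimension, $\gamma_{W\cap V(\fp)}$ sends $\cD^{\leq0}$ into $\cD^{\leq c}$ for some $c$.
It therefore sends $\sigma_{\leq-c}X$ into $\cD^{\leq0}$.
It does the same to $\sigma_{>-c}X$ by Proposition \ref{upper}. Hence $T(\fp)\in\cD^{\leq0}$.

Suppose $\fp\in U_\infty$.
The set $V=(W')^c\cap U_\infty$ consists of primes of height at most $h$ which strictly contain $\fp$.
So $\dim V\leq h-\hgt\fp-1$.
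Lemma \ref{limit} for $W'$, together with Lemma \ref{amplitude} (2), gives $\gamma_{W'}X\in\cD^{\leq h-\hgt\fp}$.
Local cohomology at the maximal ideal of $R_\fp$ has cohomological dimension $\hgt\fp$, so $T(\fp)\in\cD^{\leq h}$.
\end{proof}

The next proposition shows that the extra term is needed.

\begin{proposition}\label{sharp}
Let $\fp$ be a maximal element of $U_\infty$, and assume $h=\hgt\fp\geq1$.
Then there are $W\subseteq\Spec R$ and $X\in\cD^-_{\fg}$ with $\dim X=0$ and $H^h(\gamma_WX)\neq0$.
\end{proposition}

\begin{proof}
Choose $x_1,\ldots,x_h\in\fp$ forming a system of parameters of $R_\fp$.
Write $u=x_1\cdots x_h$ and $\fa_t=(x_1^t,\ldots,x_h^t)$.
For an $R_\fp$-module $Q$, we have
\begin{equation}\label{top}
H^h_{\fp R_\fp}(Q)\cong\varinjlim\bigl(Q/\fa_1Q\xrightarrow{u}Q/\fa_2Q\xrightarrow{u}\cdots\bigr).
\end{equation}
This is nonzero for $Q=R_\fp$.
After replacing the $x_i$ by a common power, we may thus assume that $u^{t-1}\notin\fa_tR_\fp$ for all $t\geq1$.

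Take $\fq_n$, $\fm_n$ and $d_n$ from Lemma \ref{sequence}.
Since $\fp\subseteq\fq_n$, we have $u^{n-1}\notin\fa_nR_{\fq_n}$.
By Krull's intersection theorem, there is $k_n$ with $u^{n-1}\notin(\fa_n+\fq_n^{k_n})R_{\fq_n}$. Set
$$M_n=R/\fq_n^{k_n},\qquad X=\bigoplus_{n\geq1}M_n[d_n],\qquad W=\{\fp,\fm_1,\fm_2,\ldots\}.$$
Then $X\in\cD^-_{\fg}$ and $\dim X=0$.

Put $W'=W\cup V(\fp)^c$. By maximality of $\fp$, the set $(W')^c\cap U_\infty$ is empty.
So Lemma \ref{limit} gives
$$\gamma_{W'}X\cong Z:=\prod_n\gamma_{W'}M_n[d_n]\in\cD^{\leq0}.$$
By Lemma \ref{change}, $\gamma_WX\cong\RGamma_{V(\fp)}Z$, and therefore $H^h(\gamma_WX)_\fp\cong H^h_{\fp R_\fp}(H^0(Z)_\fp)$.
The same lemma gives $\gamma_{W'}M_n\cong\RGamma_{Z_n}M_n$.
Hence $H^0(Z)$ has the direct summand
$$Q=\prod_nH_n,\qquad H_n=H^{d_n}_{\fm_n}(M_n),$$
and it suffices to prove $H^h_{\fp R_\fp}(Q_\fp)\neq0$.

We claim that $u^{n-1}H_n\not\subseteq\fa_nH_n$.
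Put $N=M_n/\fa_nM_n$ and $d=d_n$.
The functor $H^d_{\fm_n}$ is right exact on modules supported in $V(\fq_n)$, so $H_n/\fa_nH_n\cong H^d_{\fm_n}(N)$.
Let $\widehat R$ and $\widehat N$ be the $\fm_n$-adic completions, and write $\widehat R$ as a quotient of a regular local ring $S$ of dimension $g$.
By classical local duality, the Matlis dual of $H^d_{\fm_n}(N)$ is $\Ext_S^{g-d}(\widehat N,S)$.
Choose a minimal prime $\fQ$ of $\fq_n\widehat R$ with $\dim\widehat R/\fQ=d$. Its preimage in $S$ has height $g-d$.
Localizing there, the Ext module becomes the Matlis dual of the finite length module $\widehat N_\fQ$.
Now $R_{\fq_n}\to\widehat R_\fQ$ is faithfully flat and $u^{n-1}N_{\fq_n}\neq0$.
So $u^{n-1}$ does not kill $\widehat N_\fQ$, and the claim follows.

Choose $z_n\in H_n$ with $u^{n-1}z_n\notin\fa_nH_n$.
Since $u^{n-t}\fa_t\subseteq\fa_n$, we have $u^{t-1}z_n\notin\fa_tH_n$ for all $t\leq n$.
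Suppose that $z=(z_n)$, viewed in the first term of \eqref{top} for $Q_\fp$, vanishes in the limit.
Then $su^{t-1}z\in\fa_tQ$ for some $s\notin\fp$ and some $t$.
Take $n\geq t$ with $s\notin\fm_n$.
Then $s$ acts bijectively on $H_n$, so $u^{t-1}z_n\in\fa_tH_n$, a contradiction.
\end{proof}

Together, the four propositions of this section give the vanishing theorem.

\begin{theorem}\label{GVT}
Let $W$ be any subset of $\Spec R$ and $0\neq X\in\cD_{\fg}$. Then $H^i(\gamma_WX)=0$ unless
$$\depth(\overline W^s,X)\leq i\leq\dim X+h(R),$$
and $h(R)$ can be omitted if $X\in\cD^+_{\fg}$.
Moreover, $h(R)$ is the supremum of $\sup\gamma_WX-\dim X$ over all $W$ and all nonzero $X\in\cD_{\fg}$ of finite dimension.
\end{theorem}

\begin{proof}
The bounds are Propositions \ref{depth}, \ref{upper} and \ref{unbounded}.
Taking $W=\Spec R$ and $X=R/\fm$ for a maximal ideal $\fm$, we see that the supremum is at least $0$.
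Every member of $U_\infty$ is contained in a maximal member.
So Proposition \ref{sharp} shows that the supremum is at least $h(R)$.
\end{proof}

In particular, the bounds of \cite[Theorem 6.5]{NY} hold for all $W$ and all $X\in\cD_{\fg}$ if and only if $\dim R/\fp$ is finite for every non-minimal prime $\fp$.
By Example \ref{Nagata}, they hold over Nagata's ring $S$ and fail over $S[t]$.

\end{document}
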